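# A Bombieri–Vinogradov theorem for exponential sums on arcs of optimal width, beyond level $x^{1/4}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $L=\log x$, $e(t)=e^{2\pi it}$ and $f_k(n)=1_{\Omega(n)=k}$. Let $c_q(n)=\sum_{st=q,\ t\mid n}\mu(s)t$ be Ramanujan's sum, and put
$$
\Delta_k(x;Q,\theta)=\sum_{q\le Q}\max_{(a,q)=1}\max_{|\lambda|\le\theta}\max_{y\le x}
\Big|\sum_{n\le y}f_k(n)e(\lambda n)\Big(e\Big(\frac{an}q\Big)-\frac{c_q(n)}{\varphi(q)}\Big)\Big|.
$$
The problem is to find the levels $Q$ and widths $\theta$ for which
$$
\Delta_k(x;Q,\theta)\ll xL^{-C}. \tag{1}
$$

### Previous results

Bazin [1, Theorem 2], completing work of Yao, proved (1) with $y=x$ for
$$
k\le(2-\varepsilon)\log\log x,\qquad Q\le x^{1/3}L^{-C'},\qquad \theta\le Q^{-3}L^{-C'}.
$$
The case of primes is due to Liu and Zhan [10].

Since then the generalized Riemann hypothesis has been proved by a construction of Alpöge, shortened by Sernau and formalized in Lean. B. Liu [9, Theorem 1.1] gives a written proof of the following statement.

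**GRH.** *No Dirichlet $L$-function vanishes in $\Re s>1/2$.*

The benchmark must therefore include the classical consequences of GRH. At a point $b/r+\beta$, the method of Hardy and Littlewood [7] evaluates the exponential sum with error
$$
x^{1/2+\varepsilon}\big(r(1+x|\beta|)\big)^{1/2}. \tag{2}
$$
For the best rational approximation this is at most $x^{3/4+\varepsilon}$. (Without GRH the minor arc exponent is $19/24$, due to Maynard, Pandey and Radziwiłł [11].) This allows widths up to about $Q^{-2}$ when $Q\le x^{1/4-\varepsilon}$. For $Q\ge x^{1/4}$, however, (2) gives nothing beyond Bazin's width $Q^{-3}$.

### New results

We obtain the optimal width beyond level $x^{1/4}$.

**Theorem 1.** *There is an absolute constant $\delta>0$ such that, for every $\varepsilon>0$,*
$$
\Delta_k(x;Q,\theta)\ll_\varepsilon xL\,Q(Q\theta)^{1-\varepsilon}+x^{1-\delta}
$$
*uniformly for $k\ge1$, $1\le Q\le x^{1/4+\delta}$ and $0\le\theta\le1/(8Q^2)$. In particular, (1) holds for all $k$ when*
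$$
Q\le x^{1/4+\delta},\qquad \theta\le Q^{-2-\varepsilon}L^{-2C-2}.
$$
*The exponent $2$ is best possible: $\Delta_1(x;Q,Q^{-2})\gg x/L$ for $x^\varepsilon\le Q\le x^{3/10}$ and large $x$.*

Up to factors $Q^{\varepsilon}$ and logarithms, the admissible widths compare as follows.

| Level | Bazin | From (2) | Theorem 1 |
|---|---|---|---|
| $Q\le x^{1/4-\varepsilon}$ | $Q^{-3}$ | $Q^{-2}$ | $Q^{-2}$ |
| $x^{1/4}\le Q\le x^{1/4+\delta}$ | $Q^{-3}$ | $Q^{-3}$ | $Q^{-2}$ |

Thus in the second row the arcs are wider by a factor of about $x^{1/4}$. We do not compute $\delta$, and we do not improve Bazin's range for $Q>x^{1/4+\delta}$.

The main step beats the bound $x^{3/4}$ on average over an arbitrary sparse, well-spaced set of frequencies. For $|z|=1$ put
$$
S(\alpha)=\sum_{n\ge1}z^{\Omega(n)}e^{-n/x}e(\alpha n),\qquad
B(\alpha)=\min_{r\ge1}\max(r,\,x\|r\alpha\|)\le x^{1/2}.
$$
Call $\mathcal A\subset\mathbb R/\mathbb Z$ *admissible* if it is $x^{-3/5}$-separated, has at most $R:=x^{1/4+\delta}$ elements, and satisfies $B(\alpha)\ge x^{1/2-5\delta}$ for all $\alpha\in\mathcal A$.

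**Theorem 2.** *If $\delta>0$ is sufficiently small, then $\sum_{\alpha\in\mathcal A}|S(\alpha)|\ll x^{1-\delta}$ for every admissible $\mathcal A$, uniformly in $z$.*

Hence $|S(\alpha)|\ge x^{3/4-\delta}$ holds at only $O(x^{1/4})$ separated points of this kind. The large sieve gives $O(x^{1/2+2\delta})$.

GRH is used only in Lemma 4 and for the optimality statement. A reader who prefers not to rely on the recent preprint [9] may read both theorems as conditional on GRH.

The hardest case is a product of four smooth variables of size $x^{1/4}$, where Type I and Type II estimates both just fail. Two of these variables define a function on a closed horocycle. We show that it has polynomially small Gowers norms, using mixing and differencing in the spirit of Furstenberg and of Venkatesh [15]. We then exploit this by a shifting argument modelled on Burgess's [3]. The correlations that arise are related to the unipotent mixing problem of Blomer and Michel [2].

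**Notation.** We write $A\preceq A'$ if $|A|\ll_\varepsilon x^\varepsilon A'$ for every $\varepsilon>0$. We write $A\lessapprox A'$ if $|A|\ll x^{C\delta}A'$ with $C$ absolute. Multiplicative constants may depend on $\delta$, which is chosen last, and $x$ is large. "Negligible" means $O(x^{-10})$. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$.

## 2. Lattices and spacing

We use the supremum norm and standard geometry of numbers [4]. A lattice of rank $2$ or $3$ with successive minima $\lambda_i$ has
$$
\ll\sum_i Z^i/(\lambda_1\cdots\lambda_i) \tag{3}
$$
nonzero points of norm at most $Z$. The term $i=1$ can be omitted if these points are not collinear. The product of all the minima is comparable to the covolume. In rank $3$, the minima of the dual lattice satisfy $\lambda_i\lambda^*_{4-i}\asymp1$.

For $X\ge2$ let $B_X(\xi)=\min_{r\ge1}\max(r,X\|r\xi\|)$. This is the first minimum of
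$$
\mathcal L_X(\xi)=\{(m,X(m\xi-l)):m,l\in\mathbb Z\},
$$
which has covolume $X$. Hence
$$
\#\{1\le m\le Z:\ X\|m\xi\|\le Z\}\ll Z/B_X(\xi)+Z^2/X. \tag{4}
$$

For two frequencies we use the lattice of covolume $X$
$$
\mathcal L_X(\xi,\xi')=\{(n,n',X(n\xi-n'\xi'-l))\},
$$
whose dual is $\{(l-m\xi,\ m\xi'-l',\ m/X)\}$. Denote its first minimum by $\Lambda_X(\xi,\xi')\in[1,X^{1/3}]$. The first minimum of the dual is $B_X(\xi,\xi')/X$, where
$$
B_X(\xi,\xi')=\min_{r\ge1}\max(r,X\|r\xi\|,X\|r\xi'\|).
$$
Therefore
$$
\lambda_1\lambda_2\asymp B_X(\xi,\xi'),\qquad \lambda_1^*\lambda_2^*\asymp\Lambda_X(\xi,\xi')/X. \tag{5}
$$
If $B_X(\xi)$ and $B_X(\xi')$ exceed $X^{1/3}$, a shortest vector has $nn'\ne0$. We omit the subscript $X$ when $X=x$.

Let $(\theta_i)$ be a finite family, let $H\ge1$, and let $\mathcal P$ count the pairs with $\|\theta_i-\theta_j\|\le1/H$. The Fejér kernel gives the standard inequalities
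$$
\mathcal P\ll\frac1H\sum_{|h|\le H}\Big|\sum_ie(h\theta_i)\Big|^2,\qquad
\sum_{|h|\le M}\Big|\sum_ic_ie(h\theta_i)\Big|^2\ll(M+H)\mathcal P\quad(|c_i|\le1). \tag{6}
$$

For a finite family $\Xi$, with repetitions allowed, put
$$
\mathcal E_X(\Xi;Z)=\#\{(\xi,\xi',n,n'):\ 1\le|n|,|n'|\le Z,\ \|n\xi-n'\xi'\|\le Z/X\}.
$$

**Lemma 3.** *Let $1\le Z\le X\le x$, and let $\mathcal D$ count the pairs in $\Xi$ with $\|\xi-\xi'\|\le1/X$. Then*
$$
\mathcal E_X(\Xi;Z)\preceq Z^2\mathcal D+Z^3|\Xi|^2/X.
$$

*Proof.* Put $g(h)=\sum_\xi e(h\xi)$. By (6),
$$
\mathcal E_X(\Xi;Z)\ll\frac ZX\sum_{|h|\le X/Z}\Big|\sum_{1\le|n|\le Z}g(hn)\Big|^2.
$$
The term $h=0$ gives $O(Z^3|\Xi|^2/X)$. By Cauchy–Schwarz, the divisor bound and (6), the others give $\preceq Z^2X^{-1}\sum_{|h|\le X}|g(h)|^2\ll Z^2\mathcal D$. ∎

## 3. The use of GRH

Let $S_0(r,\beta)$ be the mean of $S(b/r+\beta)$ over the reduced residues $b\bmod r$, and put
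$$
E(r,b,\beta)=S(b/r+\beta)-S_0(r,\beta).
$$
Since $|c_r(n)|/\varphi(r)\le1/\varphi(r/(r,n))$, we have
$$
|S_0(r,\beta)|\le\sum_{d\mid r}\frac{x}{d\,\varphi(r/d)}\ll_\varepsilon xr^{-1+\varepsilon}. \tag{7}
$$

**Lemma 4.** *Let $r,T\ge1$ with $rT\le x$. With suprema over $T/2<\max(1,x|\beta|)\le T$ and sums over reduced residues $b\bmod r$,*
$$
\sum_b\sup_\beta|E(r,b,\beta)|^2\preceq xrT,\qquad
\sum_b\sup_\beta|S(b/r+\beta)|^2\preceq xrT+\frac{x^2}{rT}.
$$

*Proof.* Sort $n$ by $d=(n,r)$, expand in characters, and apply Mellin inversion. With $\mathfrak g$ denoting the Gauss sum,
$$
S(b/r+\beta)=\sum_{d\mid r}\frac{z^{\Omega(d)}}{\varphi(r/d)}\int_{\mathbb R}K_{d,\beta}(t)\sum_{\chi\bmod r/d}\mathfrak g(\bar\chi)\chi(b)P_d(\chi,t)\,dt,
$$
where
$$
P_d(\chi,t)=\sum_m\frac{z^{\Omega(m)}\chi(m)}{m^{1/2+it}}e^{-dm/(2x)},\qquad
K_{d,\beta}(t)=\frac{\Gamma(\frac12+it)}{2\pi}\Big(\frac d{2x}-2\pi id\beta\Big)^{-1/2-it}.
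$$
The principal characters give $S_0$. Stirling's formula gives $K_{d,\beta}(t)\ll(x/dT)^{1/2}e^{-c|t|/T}$ for an absolute $c>0$.

We have $\sum z^{\Omega(m)}\chi(m)m^{-s}=L(s,\chi)^zG(s)$, where $G$ is holomorphic and $O_\varepsilon(1)$ in $\Re s\ge\frac12+\varepsilon$. By GRH and Littlewood's bound [8, Theorem 5.19], $\log L(s,\chi)=o(\log x)$ in that half-plane for $|\Im s|\le x^3$, provided $\chi$ is nonprincipal or $|\Im s|\ge1$.

Write $P_d$ as a Mellin integral against $\Gamma(w)(2x/d)^w$, and move the part $|\Im w|\le L^2$ to $\Re w=\varepsilon$. This gives $P_d(\chi,t)\preceq1$ for $|t|\le x^2$, unless $\chi$ is principal and $|t|\le2L^2$. In all cases $P_d\ll(x/d)^{1/2}$, so the range $|t|>x^2$ is negligible.

The first claim now follows from Minkowski's inequality, orthogonality in $b$, and $\sum_\chi|\mathfrak g(\chi)|^2=\varphi(r/d)^2$. The same bounds give $S_0\preceq(xT)^{1/2}+x/(rT^{1/2})$, and hence the second claim. ∎

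Sections 4–7 prove the following proposition without any information on zeros.

**Proposition 5.** *Theorem 2 holds for admissible sets satisfying*
$$
\sum_{\alpha,\alpha'\in\mathcal A}B(\alpha,\alpha')^{-1}\ll x^{-1/40}. \tag{8}
$$

*Proof of Theorem 2.* Discard the points with $|S(\alpha)|\le x^{3/4-2\delta}$. We verify (8) for the remaining set.

Let $Y=x^{0.53}$. For integers $1\le D\le Y$ put $\mathcal A_D=\{\alpha\in\mathcal A:x\|D\alpha\|\le Y\}$. Each $\alpha\in\mathcal A_D$ equals $b/r+\beta$, with $(b,r)=1$, $r\mid D$ and
$$
x^{1/2-5\delta}\le r\max(1,x|\beta|)\le Y.
$$
By Lemma 4, summed over $r\mid D$ and dyadic $T$, the number of fractions $b/r$ that occur is $\lessapprox xY/x^{3/2}=x^{0.03}$. By separation, each fraction serves $O(x^{0.13})$ points. So $|\mathcal A_D|\lessapprox x^{0.16}$.

By (4), each $\alpha$ lies in $\lessapprox x^{0.06}$ of the sets $\mathcal A_D$. Hence $\lessapprox x^{0.47}$ pairs have $B(\alpha,\alpha')\le Y$, and each of these has $B(\alpha,\alpha')\ge x^{1/2-5\delta}$. The other pairs contribute at most $R^2/Y$. The sum in (8) is therefore $\lessapprox x^{-0.03}$. ∎

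*Proof of Theorem 1.* We may assume $\varepsilon\le1/4$. We first show that, for $0<\theta\le1/(4Q^2)$,
$$
\sum_{q\le Q}\max_{(a,q)=1}\max_{|\lambda|\le\theta}|E(q,a,\lambda)|\ll xQ(Q\theta)^{1-\varepsilon}+x^{1-\delta}. \tag{9}
$$
Let $\lambda_q$ attain the maximum. If $q\max(1,x|\lambda_q|)\le x^{1/2-5\delta}$, the term is $O(x^{3/4-2\delta})$ by Lemma 4. Otherwise bound it by $2|S(\alpha_q)|$, where $\alpha_q=a/q+\lambda_q$ for a suitable reduced $a$.

The points $\alpha_q$ are $1/(2Q^2)$-separated. Those with $B(\alpha_q)\ge x^{1/2-5\delta}$ are covered by Theorem 2. For the others, write $\alpha_q=b/r+\beta$ with $(b,r)=1$ and $r\max(1,x|\beta|)<x^{1/2-5\delta}$. Then $b/r\ne a/q$, so
$$
1\le qr(|\lambda_q|+|\beta|)\le Qr\theta+Qx^{-1/2}.
$$
Thus $r\ge1/(2Q\theta)$. By (7) and Lemma 4, $S(\alpha_q)\ll x(Q\theta)^{1-\varepsilon}+x^{3/4-2\delta}$. This proves (9).

To obtain a sharp cutoff, let $\rho(u)=e^{u/x}1_{[0,y]}(u)$, so that $\hat\rho(\beta)\ll\min(x,1/|\beta|)$. Let $H=x^{2/3}$, and fix a Schwartz function $\kappa$ of integral $1$ with $\hat\kappa$ supported in $[-1,1]$. Since $\rho$ has bounded variation, convolving it with $H^{-1}\kappa(\cdot/H)$ changes it by $O(H)$ in $\ell^1(\mathbb Z)$. Fourier inversion gives
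$$
\sum_{n\le y}z^{\Omega(n)}e(\lambda n)\Big(e\Big(\frac{an}q\Big)-\frac{c_q(n)}{\varphi(q)}\Big)\ll H+L\max_{|\beta|\le1/H}|E(q,a,\lambda+\beta)|.
$$
Apply (9) with $\theta+1/H$, and use $f_k(n)=\int_0^1e(t\Omega(n)-tk)\,dt$. The upper bound follows after halving $\delta$.

For optimality, take a prime $r\in(2Q,4Q]$. For $Q/2<q\le Q$, solve $bq-ar=1$ and put $\lambda=1/(qr)\le Q^{-2}$. Then $a/q+\lambda=b/r$, and GRH gives
$$
\sum_{p\le x}e(bp/r)=-\frac{\pi(x)}{r-1}+O\big((xr)^{1/2}L\big).
$$
The subtracted term is $\ll L+|\sum_{p\le x}e(p/qr)|/\varphi(q)$. By Vinogradov's bound this last sum is $\ll(x/Q+x^{4/5}+x^{1/2}Q)L^4$. So each such $q$ contributes $\gg x/(QL)$ to $\Delta_1$. ∎

## 4. Bilinear and trilinear sums

From now on $\mathcal A$ is admissible and satisfies (8). Put
$$
\Sigma(\gamma)=\sum_{\alpha\in\mathcal A}\Big|\sum_n\gamma(n)e(\alpha n)\Big|,\qquad \mathcal E(Z)=\mathcal E_x(\mathcal A;Z).
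$$
A sequence has *length* $N$ if it is supported on $[1,N]$. It is *smooth of length* $N$ if it equals $V(n/N)$, with $V$ supported on $[1/4,1]$ and $V^{(j)}\ll_jL^{2j}$.

By Lemma 3, for $1\le Z\le x^{1/3}$,
$$
\#\{(\alpha,\alpha'):\Lambda(\alpha,\alpha')\le Z\}\preceq\min(R^2,Z^2R). \tag{10}
$$
Hence $\sum_{\alpha,\alpha'}1/\Lambda(\alpha,\alpha')\preceq R^{3/2}$. By (3), (5) and (8),
$$
\mathcal E(N)\preceq R^2N^3/x+N^2x^{-1/40}+R^{3/2}N. \tag{11}
$$

Suppose that $a$ has length $M$, that each $b_\alpha$ has length $N\le x$, and that $|a|,|b_\alpha|\le1$. Cauchy–Schwarz in $m$ and (6) give
$$
\sum_\alpha\Big|\sum_{m,n}a(m)b_\alpha(n)e(\alpha mn)\Big|\ll(M+x/N)\,\mathcal E_b^{1/2}. \tag{12}
$$
Here $\mathcal E_b$ counts the quadruples in $\mathcal E(N)$ with $b_\alpha(n)b_{\alpha'}(n')\ne0$.

**Lemma 6.** *Let $a,b\preceq1$ have lengths $M,N$ with $MN\preceq x$. Then $\Sigma(a*b)\preceq x^{1-3\delta}$ in each of these cases:*

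* (I) *$b$ is smooth and $N\ge x^{1/4+4\delta}$;*
* (II) *$x^{0.38}\le N\preceq x^{1/2-8\delta}$.*

*Proof.* In case (I), Poisson summation makes the sum over $n$ negligible unless $\|\alpha m\|\le x^\varepsilon/N$. By (4), $\Sigma(a*b)\preceq R(x^{1/2+5\delta}+x/N)$.

In case (II), (11) and (12) give
$$
\Sigma(a*b)\preceq x\big(R^2N/x+x^{-1/40}+R^{3/2}/N\big)^{1/2}. \qquad∎
$$

The last term of (11) is too large for $N\le x^{3/8}$. We reduce it by deleting a sparse set of $n$ for each $\alpha$.

**Lemma 7.** *Let $a,b,c\lessapprox1$ have lengths $M,N,N'$, where $M\lessapprox x^{1/2}$, $NN'\lessapprox x^{1/2}$ and $N\ge x^{0.33}$. Then*
$$
\Sigma(a*b*c)\lessapprox x^{3/4}N^{1/2}+x^{1-1/2000}.
$$

*Proof.* Put $J=x^{1/1000}$. Fix $\alpha$ and a power of two $Z\le x^{3/16}$. A *relation* at $\alpha$ is a triple $(\alpha',w,u)$ with
$$
\alpha'\in\mathcal A,\qquad 1\le|w|,|u|\le Z,\qquad\|w\alpha-u\alpha'\|\le Z/x.
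$$
As long as some $g\ge1$ divides $w$ in more than a proportion $J/g$ of the surviving relations, delete those relations and record $g$.

There are at most $x$ relations. Each step multiplies their number by at most $1-J/g$, so the recorded numbers satisfy $\sum J/g\le L+1$. Let $\mathcal G(\alpha)$ be the set of numbers recorded for all $Z$. Then
$$
\sum_{g\in\mathcal G(\alpha)}1/g\ll L^2/J.
$$
Let $b_\alpha$ be $b$ restricted to the integers divisible by no element of $\mathcal G(\alpha)$.

*The deleted part.* We have $\|(b-b_\alpha)*c\|_2^2\lessapprox x^{1/2}/J$. For $l$ in an interval shorter than $B(\alpha)$, the points $\alpha l$ are $B(\alpha)/x$-separated. By the large sieve, the matrix $(e(\alpha ml))$ with $m,l\lessapprox x^{1/2}$ therefore has norm $\lessapprox x^{1/4}$. So the deleted part contributes $\lessapprox Rx^{3/4}J^{-1/2}\lessapprox x^{1-1/2000}$.

*The surviving relations.* Fix $Z$, and let $s(\alpha)$ be their number. Given one of them, $(\alpha_1,w_1,u_1)$, the proportion of survivors $(\alpha_2,w_2,u_2)$ with $\gcd(w_1,w_2)>J^2$ is at most $\tau(|w_1|)/J\le1/2$. So $s(\alpha)^2$ is at most twice the number of pairs with $g=\gcd(w_1,w_2)\le J^2$.

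Each such pair satisfies
$$
\|w_2u_1\alpha_1-w_1u_2\alpha_2\|\le2Z^2/x,
$$
and so gives a quadruple counted by $\mathcal E(2Z^2)$. The quadruple determines the $u_i,w_i$ up to $\preceq1$ choices. Given these, any two possible values $\alpha,\tilde\alpha$ satisfy $\|g(\alpha-\tilde\alpha)\|\le4Z^2/x\le4x^{-5/8}$, by Bézout's identity. By separation there are at most $g$ values of $\alpha$. Thus (11) and Cauchy–Schwarz give
$$
\sum_\alpha s(\alpha)^2\lessapprox J^2Z^2x^{3/8},\qquad \sum_\alpha s(\alpha)\lessapprox JZx^{5/16}. \tag{13}
$$

*The count $\mathcal E_b$.* Consider the points of $\mathcal L(\alpha,\alpha')$ of norm at most $N$. Pairs for which these are not collinear contribute only the first two terms of (11).

For the other pairs, the points are the $O(N/\Lambda)$ multiples of a shortest vector $(w,u,\cdot)$. Pairs with $\Lambda>x^{3/16}/2$ contribute $\lessapprox Nx^{5/16}$. Suppose instead that $Z/2<\Lambda\le Z\le x^{3/16}$ and that the pair contributes. Then $w$ divides an integer in the support of $b_\alpha$, so the relation $(\alpha',w,u)$ survives. By (13),
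$$
\mathcal E_b\lessapprox N^3x^{-1/2}+N^2x^{-1/40}+JNx^{5/16}\lessapprox N^3x^{-1/2}+N^2x^{-1/100}.
$$
Now apply (12) with the outer sequence $a*c$, which has length $\lessapprox x/N$. ∎

## 5. A uniform function on the circle

In Sections 5 and 6 put $N=x^{1/4}$. Let $b_i(n)=V_i(n/N_i)$, for $i=1,2$, be smooth with
$$
x^{1/4-12\delta}\le N_1,N_2\le x^{1/4+5\delta}. \tag{14}
$$
Put $U=x^{16\delta}$, $\tilde b_1(n)=V_1(Un/N_1)$ and $\tilde b_2(n)=V_2(n/UN_2)$. Define
$$
F(y)=\frac1N\sum_n(b_1*b_2-\tilde b_1*\tilde b_2)(n)\,e(ny).
$$
The subtracted term will be a Type I sum. Its role is to remove the peaks near rationals.

With $\partial_hF(y)=F(y+h)\overline{F(y)}$, the Gowers norms on $\mathbb R/\mathbb Z$ are given by
$$
\|F\|_{U^s}^{2^s}=\int\partial_{h_1}\cdots\partial_{h_s}F(y)\,dy\,dh_1\cdots dh_s.
$$

Let $\mathcal X=\mathrm{SL}_2(\mathbb Z)\backslash\mathrm{SL}_2(\mathbb R)$, with its invariant probability measure. Put $u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}$ and $a_N=\mathrm{diag}(1/N,N)$. Let $\|\psi\|_\ell$ be the largest supremum norm of a Lie derivative of $\psi$ of order at most $\ell$, in a fixed basis. There are absolute constants $\ell$ and $c\in(0,1)$ such that
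$$
\int_{\mathcal X}\psi(gu(t))\overline{\psi(g)}\,dg=\Big|\int_{\mathcal X}\psi\Big|^2+O\big((1+|t|)^{-c}\|\psi\|_\ell^2\big), \tag{15}
$$
$$
\int_0^1\psi(u(y)a_N)\,dy=\int_{\mathcal X}\psi+O\big(N^{-c}\|\psi\|_\ell\big). \tag{16}
$$
These are the effective mixing of the horocycle flow [12] and the effective equidistribution of closed horocycles [13, 6, 14].

**Lemma 8.** *We have $F\lessapprox1$ and $F'\lessapprox N^2$. For each fixed $s$ there is $c_s>0$, independent of $\delta$, with $\|F\|_{U^s}\lessapprox N^{-c_s}$.*

*Proof.* Put
$$
\Phi(v_1,v_2)=\frac{N_2}NV_1\Big(\frac{Nv_1}{N_1}\Big)\hat V_2\Big(-\frac{N_2v_2}N\Big),\qquad\Psi(v)=\Phi(v)-U\Phi(Uv).
$$
Let $\psi(g)=\sum_{v\in\mathbb Z^2g}\Psi(v)$. Poisson summation in the second variable gives $F(y)=\psi(u(y)a_N)$.

The Schwartz seminorms of $\Psi$ of bounded order are $\lessapprox1$, and $\Psi$ has integral zero along every line through the origin. Take a unimodular lattice whose shortest vector $v_0$ has Euclidean length $\rho\ll1$. The sum of $\Psi$ over $\mathbb Zv_0$ differs from $\int\Psi(tv_0)\,dt=0$ by at most the variation of $\Psi$ on that line. The other lattice points lie on parallel lines at distances $j/\rho$, $j\ge1$, and contribute
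$$
\lessapprox\sum_{j\ge1}(\rho/j)^2(1+1/\rho)\ll1.
$$
Thus $\psi\lessapprox1$.

The vanishing of the line integrals is preserved by $\mathrm{SL}_2(\mathbb R)$, and hence by Lie derivatives. So $\|\psi\|_\ell\lessapprox1$. The first two claims follow, since
$$
u(y+t/N^2)a_N=u(y)a_Nu(t). \tag{17}
$$
Also, Siegel's mean value formula gives $\int\psi=\Psi(0)+\int\Psi=0$, because $V_1(0)=V_2(0)=0$.

For the last claim, normalize so that $\|\psi\|_\ell\le1$. Let $H_i=H^{A^i}$, and let $t_i$ be the difference of two independent uniform variables on $[0,H_i]$. For any bounded $G$, Cauchy–Schwarz gives
$$
\iint\partial_hG(y)\,dy\,dh=\Big|\int G\Big|^2\le\mathbb E_{t_i}\int\partial_{t_i/N^2}G(y)\,dy.
$$
Apply this to each of $h_1,\dots,h_s$ in turn, and then use (17) and (16). We get
$$
\|F\|_{U^s}^{2^s}\le I_s+O_s\big(N^{-c}H_s^{O_s(1)}\big),\qquad I_i:=\mathbb E\Big|\int_{\mathcal X}\partial_{t_1}\cdots\partial_{t_i}\psi\Big|,
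$$
where $\partial_t\psi(g)=\psi(gu(t))\overline{\psi(g)}$. Here we used $\|\psi(\cdot\,u(t))\|_\ell\ll(1+|t|)^{2\ell}$.

Now $I_0=0$, and (15) gives $I_i\le I_{i-1}+O_s(H_i^{-c}H_{i-1}^{O_s(1)})$. For $A$ large in terms of $s$, this yields $I_s\ll1/H$. Take $H$ to be a sufficiently small power of $N$. ∎

Fix the absolute constant $\eta=\min(1/1000,\,c_{63}/128)$ and put $K=\lfloor x^\eta\rfloor$. We take $\delta$ small in terms of $\eta$.

**Lemma 9.** *Let $\alpha'\in\mathcal A$ and $M\lessapprox N^2$. The set $\mathcal B$ of integer pairs $(m,s)\in[1,M]^2$ with*
$$
\Big|\frac1K\sum_{j=1}^KF(\alpha'(m+js))\Big|>K^{-1/4}
$$
*satisfies $|\mathcal B|\lessapprox xK^{-12}$.*

*Proof.* Put $A(y,y')=K^{-1}\sum_{j\le K}F(y+jy')$, and expand $\iint|A|^{64}$. There are $O(K^{32})$ tuples in which no index occurs exactly once.

In any other tuple, group the equal indices. The generalized von Neumann inequality bounds its integral by $\|F\|_{U^{63}}\|F\|_\infty^{63}$. There is no dependence on the indices, because multiplication by a nonzero integer preserves measure on $\mathbb R/\mathbb Z$. By Lemma 8 and the choice of $\eta$,
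$$
\iint|A|^{64}\lessapprox K^{-32}.
$$

The function $A$ has Lipschitz constant $\lessapprox KN^2$. So for $(m,s)\in\mathcal B$ we have $|A|\ge K^{-1/4}/2$ on the square of side $(KN)^{-2}$ centred at $(\alpha'm,\alpha's)$. By (4), these squares have overlap $\lessapprox1$. Hence $|\mathcal B|(KN)^{-4}K^{-16}\lessapprox K^{-32}$. ∎

## 6. Two smooth factors of length about $x^{1/4}$

**Proposition 10.** *Let $b_1,b_2$ be smooth and satisfy (14). Let $a\preceq1$ have length $M_0$, where $M_0N_1N_2\preceq x$. Then $\Sigma(a*b_1*b_2)\preceq x^{1-3\delta}$.*

*Proof.* Lemma 6(I) covers $a*\tilde b_1*\tilde b_2$, since $UN_2\ge x^{1/4+4\delta}$. It therefore suffices to show that
$$
N\sum_\alpha\Big|\sum_ma(m)F(\alpha m)\Big|\lessapprox xK^{-1/8}. \tag{18}
$$

**Step 1: Cauchy–Schwarz.** The function $NF(y)$ is a difference of two sums $\sum_nb(n)W(ny)$, where $W(y)=\sum_lb'(l)e(ly)$ and $b,b'$ are smooth of lengths $Nx^{O(\delta)}$. We have $W\lessapprox N$ and $W'\lessapprox N^2$.

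Put $X=N^3$. Choose $M=N^2x^{C\delta}\ge2M_0$, with $C$ absolute and so large that $W(y)$ is negligible for $\|y\|\ge M/(2X)$.

As $F\lessapprox1$, the terms $m\le N^2K^{-1/2}$ in (18) are acceptable. Choose a weight $0\le\omega\le1$ equal to $1$ on $[N^2K^{-1/2},M/2]$, supported on $[N^2K^{-1/2}/2,M]$, and with Lipschitz constant $O(K^{1/2}N^{-2})$. By Cauchy–Schwarz in $m$, the square of the rest of (18) is
$$
\lessapprox N^4\sum_{\alpha,\alpha'}\Big|\sum_m\omega(m)\overline{F(\alpha'm)}F(\alpha m)\Big|.
$$
Fix $\alpha'$, and set $\mathcal T(\xi)=\sum_m\omega(m)\overline{F(\alpha'm)}W(m\xi)$. Since $R\lessapprox N$, it is enough to prove
$$
\sum_\alpha\Big|\sum_nb(n)\mathcal T(n\alpha)\Big|\lessapprox xK^{-1/4}. \tag{19}
$$

**Step 2: the terms with $P^+(n)\le N/K$.** Multiply the prime factors of $n$ in decreasing order until the product $d_1$ first exceeds $N^{1/3}$. This writes $n=d_1d_2$ uniquely with
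$$
d_1/P^-(d_1)\le N^{1/3}<d_1,\qquad P^+(d_1)\le N/K,\qquad P^+(d_2)\le P^-(d_1).
$$
Both $d_1$ and $d_2$ are at most $N/K$.

Split $d_1,d_2$ into dyadic ranges. Separate the last condition by the Fourier expansion of the indicator of an interval, and separate $b(d_1d_2)$ by Mellin inversion. This costs $L^{O(1)}$.

Now apply Lemma 7. Its middle variable is the product of $l$ and the longer of $d_1,d_2$, which has length between $x^{3/8-O(\delta)}$ and $x^{1/2+O(\delta)}/K$. These terms contribute $\lessapprox xK^{-1/2}$ to (19).

**Step 3: spacing of the remaining frequencies.** Let $\Xi$ be the family of all $n\alpha$ with $\alpha\in\mathcal A$, $b(n)\ne0$ and $P^+(n)>N/K$. Then $|\Xi|\lessapprox N^2$.

A pair with $\|n_1\alpha_1-n_2\alpha_2\|\le1/X$ gives a point of $\mathcal L(\alpha_1,\alpha_2)$ of norm $\lessapprox N$. If the points of that size are not collinear, there are $\lessapprox1$ of them, by (3) and (5). Otherwise they are multiples $t(w,u,\cdot)$ of a shortest vector, and there are two cases.

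* If $|w|>N/K$, there are $\lessapprox K$ values of $t$.
* If $|w|\le N/K$, then $P^+(n_1)\mid t$, so $\Lambda(\alpha_1,\alpha_2)\lessapprox K$. By (10) there are $\lessapprox K^2N$ such pairs $(\alpha_1,\alpha_2)$, each with $\lessapprox N$ values of $t$.

So Lemma 3 applies with $\mathcal D\lessapprox K^2N^2$, and gives
$$
\mathcal E_X(\Xi;Z)\lessapprox K^2N^2Z^2\qquad(1\le Z\le N). \tag{20}
$$

**Step 4: shifting.** For $\xi=n\alpha\in\Xi$ put
$$
\mathcal M_\xi=\{1\le m\le M:\ X\|m\xi\|\le M\},
$$
$$
\mathcal S_\xi=\{1\le s\le N^2/K^2:\ \|s\xi\|\le1/(K^2N)\}\subset\mathcal M_\xi.
$$
Since $B(\alpha)\lessapprox NB_X(\xi)$, (4) gives $|\mathcal M_\xi|\lessapprox N$. The pigeonhole principle gives $|\mathcal S_\xi|\gg N/K^4$.

For $s\in\mathcal S_\xi$ and $j\le K$, replacing $m$ by $m+js$ changes $\omega(m)W(m\xi)$ by $\lessapprox NK^{-1/2}$. Both values are negligible unless $m\in\mathcal M_\xi$. Make this substitution in $\mathcal T(\xi)$, and average over $j$ and $s$. With $\mathcal B$ as in Lemma 9, we get
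$$
\begin{aligned}
\mathcal T(\xi)&\lessapprox N^2K^{-1/2}+\frac N{|\mathcal S_\xi|}\sum_{m\in\mathcal M_\xi}\sum_{s\in\mathcal S_\xi}\Big|\frac1K\sum_{j\le K}F(\alpha'(m+js))\Big|\\
&\lessapprox N^2K^{-1/4}+K^4\,|\mathcal B\cap\mathcal M_\xi^2|.
\end{aligned} \tag{21}
$$

**Step 5: the sets $\mathcal M_\xi^2$ do not concentrate on $\mathcal B$.** Call $\xi$ *good* if $B_X(\xi)>N^{5/4}$. If $n\alpha$ is not good, then $n$ divides some positive integer $h\lessapprox N^{9/4}$ with $x\|h\alpha\|\le N^{9/4}$. By (4) and the divisor bound, $\lessapprox N^{3/2}$ members of $\Xi$ are not good. They account for $\lessapprox N^{7/2}$ triples $(\xi,m,s)$ with $m,s\in\mathcal M_\xi$.

Each element of $\mathcal M_\xi$ determines a vector of $\mathcal L_X(\xi)$ of norm at most $M$. For good $\xi$, a line through the origin contains $\lessapprox N^{3/4}$ such vectors. So there are $\lessapprox N^{15/4}$ triples with $\xi$ good in which the vectors of $m$ and $s$ are proportional.

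Let $\nu(m,s)$ count the good $\xi$ for which $m,s\in\mathcal M_\xi$ have independent vectors. Suppose $\xi$ and $\xi'$ are both counted by some $\nu(m,s)$. Then the dual of $\mathcal L_X(\xi,\xi')$ has two independent vectors of norm at most $M/X$. By (3), (5) and $\Lambda_X\le N$,
$$
|\mathcal M_\xi\cap\mathcal M_{\xi'}|\ll\frac{M^2}{X\Lambda_X(\xi,\xi')}+\frac{M^3}{X^2}\lessapprox\frac N{\Lambda_X(\xi,\xi')}.
$$
At most $\mathcal E_X(\Xi;Z)$ good pairs have $\Lambda_X\le Z$. So (20) gives
$$
\sum_{m,s}\nu(m,s)^2\lessapprox N^2\sum_{\xi,\xi'\text{ good}}\Lambda_X(\xi,\xi')^{-2}\lessapprox K^2x.
$$
By Cauchy–Schwarz and Lemma 9,
$$
\sum_{\xi\in\Xi}|\mathcal B\cap\mathcal M_\xi^2|\lessapprox N^{15/4}+(xK^{-12})^{1/2}(K^2x)^{1/2}\ll xK^{-5}.
$$
Summing (21) over $\Xi$ gives $\sum_\xi|\mathcal T(\xi)|\lessapprox xK^{-1/4}$. Together with Step 2, this proves (19). ∎

## 7. Proof of Proposition 5

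### Decomposition

We use a Linnik-type identity, as in Drappeau and Topacogullari [5]. Write
$$
\sum_nz^{\Omega(n)}n^{-s}=\zeta(s)^z\sum_nh(n)n^{-s}.
$$
The Euler factors of $h$ are $(1-p^{-s})^z/(1-zp^{-s})$. So $h$ is supported on powerful numbers, and $|h|\le\tau$.

Put $y_0=x^{\delta^2/4}$. Factor $\zeta=\zeta_-\zeta_+$ into its Euler products over $p\le y_0$ and $p>y_0$. In the expansion $\zeta_+^z=\sum_j\binom zj(\zeta_+-1)^j$, only the terms $j\le8/\delta^2$ affect the coefficients with $n\le x^2$. For such $n$, it follows that $z^{\Omega(n)}$ is a linear combination, with bounded coefficients, of the functions
$$
h*g_j*1^{*j}\qquad(0\le j\le8/\delta^2).
$$
Here $g_j$ has Dirichlet series $\zeta_-^{z-j}$, so $|g_j|\le\tau_{j+1}$.

Next we split $g_j$. Given $n\le x^2$ with $P^+(n)\le y_0$, list its prime factors in increasing order. Cut off a block whenever the running product first exceeds $x^\delta/y_0$. This gives $n=n_1\cdots n_r$ with $n_i\le x^\delta$ and $r\le3/\delta$.

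Fix $r$, the primes $p_i=P^+(n_i)$, and the exponent of each $p_i$ in each block. There are $O(x^\delta)$ choices. The remaining conditions on the blocks are then independent of one another. Also $g_j(n)$ factors over the blocks, since every other prime occurs in at most one block.

Apply a dyadic partition to every variable, using a smooth partition for the factors $1$. Because of the weight $e^{-n/x}$, the ranges whose lengths have product above $xL^3$ are negligible. Remove this weight using
$$
e^{-n/x}=\frac1{2\pi i}\int_{(1/L)}\Gamma(s)(x/n)^s\,ds,
$$
truncated at $|\Im s|\le L^2$.

The total cost of these steps is $\preceq x^\delta$. It therefore suffices to prove
$$
\Sigma(\gamma_0*\gamma_1*\cdots*\gamma_t)\preceq x^{1-3\delta}, \tag{22}
$$
where $t=O_\delta(1)$, each $\gamma_i\preceq1$ has length $N_i\ge1$, and:

* $\gamma_0$ is supported on powerful numbers;
* for $i\ge1$, either $\gamma_i$ is smooth or $N_i\le2x^\delta$.

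By enlarging $N_0$ we may write $N_i=(xL^3)^{\nu_i}$ with $\sum_i\nu_i=1$.

### The cases

If $\nu_0>0.62$, the sparseness of the powerful numbers bounds the left side of (22) by $\preceq Rx^{0.69}$, which suffices. If $\nu_i\ge1/4+4\delta$ for some $i\ge1$, use Lemma 6(I).

Otherwise, add the $\nu_i$ with $i\ge1$ in decreasing order until their sum $\sigma$ first reaches $0.38$. Let $I$ be the set of indices used. If $|I|\le2$, then $\sigma\le1/2+8\delta$. If $|I|\ge3$, the last term is below $0.19$. In both cases $\sigma\in[0.38,0.57]$.

If $|\sigma-1/2|\ge8\delta$, apply Lemma 6(II) to $I$ or to its complement. So assume $|\sigma-1/2|<8\delta$. If a subsum over $I$ lies in $[0.38,\,1/2-8\delta]$, use Lemma 6(II). If a subsum over $I$ lies in $[0.33,0.38]$, use Lemma 7, with $a$ the convolution of the factors outside $I$.

In the remaining case, no subsum over $I$ lies in $[0.33,\,1/2-8\delta]$. Remove the terms of $I$ in increasing order, stopping just before the sum drops to $1/2-8\delta$ or below. The next removal would take the sum below $0.33$, so every remaining term exceeds $0.17-8\delta$.

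Three such terms would have sum greater than $\sigma$, and a single term is less than $1/4+4\delta$. So exactly two terms remain, and each lies in $[1/4-12\delta,\ 1/4+4\delta]$. They belong to smooth factors, and Proposition 10 gives (22).

This proves Proposition 5, and with it Theorems 1 and 2. ∎
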